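# A short proof of the Sosoe–Wong theorem on linear statistics of Wigner matrices, with the endpoint $H^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sosoe and Wong proved that, for a Wigner matrix $X$ with stretched-exponential tails, $\operatorname{Tr}\varphi(X)$ has bounded variance and Gaussian fluctuations whenever $\varphi\in H^{1+\varepsilon}(\mathbb R)$. Their proof rests on the strong local semicircle law. We give a short elementary proof that uses no local law. It also gives a stronger result: $\operatorname{Var}\operatorname{Tr}\varphi(X)\le C\|\varphi'\|_2^2$ for all $\varphi\in H^1(\mathbb R)$, provided the entries have bounded moments of some order greater than $16$.

## 1. Introduction

Throughout, $X=n^{-1/2}(w_{jk})_{j,k\le n}$ is a Hermitian, possibly real, random matrix. The variables $w_{jk}$, $j\le k$, are independent and centred, and $\mathbb E|w_{jk}|^2=1$ for $j<k$. Test functions are real-valued. Elements of $H^1(\mathbb R)$ are identified with their bounded continuous representatives.

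### Previous results

The central limit theorem (CLT) for $\operatorname{Tr}\varphi(X)$ is classical for smooth $\varphi$; see Lytova and Pastur [LP] and Bai, Wang and Zhou [BWZ]. Anderson and Zeitouni [AZ] treated $C^1$ functions when the entries satisfy a Poincaré inequality. Shcherbina [Sh] reached $H^{3/2+\varepsilon}$ for real entries with more than four moments.

Sosoe and Wong [SW, Theorem 1] proved that
$$\operatorname{Var}\operatorname{Tr}\varphi(X)\le C\|\varphi\|_{H^{1+\varepsilon}}^2$$
for every $\varepsilon>0$, and deduced the CLT on $H^{1+\varepsilon}$. They assumed the tail condition
$$\mathbb P(|w_{jk}|\ge t^c)\le e^{-t}.\tag{C0}$$

To my knowledge, this is still the best result for general entry distributions, and no substantially simpler proof has appeared. Landon and Sosoe [LS] call it the sharpest available for general Wigner matrices. Cipolloni and Lopatto [CL] rely on it in 2026 for test functions that reach the spectral edge.

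Lower regularity is known under further hypotheses:

- for the GUE, by [SW] and optimally by Kopel [K];
- for ensembles matching five moments of the GUE, by the remaining theorems of [SW];
- for smooth entry densities and $\varphi\in H^{1/2+\varepsilon}$ supported in the bulk, by [LS].

This paper concerns the general theorem [SW, Theorem 1], and does not treat those special ensembles separately.

### What is new

**Theorem 1.** *Let $p>8$, and suppose that $\mathbb E|w_{jk}|^{2p}\le M$ for all $j,k$. There is a constant $C=C(p,M)$ such that, for all $n\ge1$ and all $\varphi\in H^1(\mathbb R)$,*
$$\operatorname{Var}\operatorname{Tr}\varphi(X)\le C\int_{\mathbb R}\varphi'(x)^2\,dx .$$

**Theorem 2.** *Let $(w_{jk})$ be an infinite array satisfying the hypotheses of Theorem 1, with $\mathbb Ew_{jj}^2=\sigma^2$ for all $j$ and $\mathbb E|w_{jk}|^4=\mu_4$ for all $j<k$. Suppose either that $\mathbb Ew_{jk}^2=0$ for $j<k$, in which case put $\kappa=1$, or that all entries are real, in which case put $\kappa=2$.*

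*Then, for every $\varphi\in H^1(\mathbb R)$, the variable $\operatorname{Tr}\varphi(X)-\mathbb E\operatorname{Tr}\varphi(X)$ converges in distribution to $N(0,V[\varphi])$, where*
$$
\begin{aligned}
V[\varphi]={}&\frac{\kappa}{4\pi^2}\int_{-2}^2\!\int_{-2}^2\Big(\frac{\varphi(x)-\varphi(y)}{x-y}\Big)^2\frac{4-xy}{\sqrt{4-x^2}\sqrt{4-y^2}}\,dx\,dy\\
&+\frac{\mu_4-1-\kappa}{2\pi^2}\Big(\int_{-2}^2\frac{(2-x^2)\varphi(x)}{\sqrt{4-x^2}}\,dx\Big)^2
+\frac{\sigma^2-\kappa}{4\pi^2}\Big(\int_{-2}^2\frac{x\varphi(x)}{\sqrt{4-x^2}}\,dx\Big)^2 .
\end{aligned}\tag{1}
$$

Condition (C0) bounds every moment, and $\|\varphi'\|_2\le C\|\varphi\|_{H^{1+\varepsilon}}$. So these theorems contain [SW, Theorem 1]. They also remove the $\varepsilon$ and require only finitely many moments. In particular, they cover all compactly supported Lipschitz functions, even for Bernoulli entries.

The last two terms of the limiting variance are misprinted in the arXiv version of [SW]: as printed, they do not vanish for the GUE. Formula (1) is the classical one, and is forced by the case of smooth $\varphi$.

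### Comparison of the proofs

The variance bound in [SW] uses the following ingredients:

- the strong local semicircle law of Erdős, Yau and Yin [EYY];
- an estimate of $\operatorname{Var}\operatorname{Tr}(X-z)^{-1}$ in three ranges of $\operatorname{Im}z$, including a further fluctuation-averaging computation;
- a Littlewood–Paley decomposition;
- a large deviation bound for $\|X\|$;
- Shcherbina's $H^{3/2+\varepsilon}$ bound.

The second step can be shortened in some cases by quoting a logarithm-free local law such as [CMS], but that moves the work into the citation.

We use none of these ingredients. For Gaussian entries, the Poincaré inequality gives $\operatorname{Var}\operatorname{Tr}f(X)\le Cn^{-1}\mathbb E\operatorname{Tr}f'(X)^2$. Let $f$ be $\varphi$ smoothed at scale $1/n$. We show that the Efron–Stein inequality, applied one entry at a time, gives the same bound for general entries, up to an error controlled by fourth moments of resolvent entries. The remainder $\varphi-f$ is so small that no cancellation is needed. Thus we need only an *upper bound* on the resolvent, which we prove from scratch in Section 3.

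Several ideas are borrowed. Poisson smoothing and a row-by-row martingale bound appear in [Sh]. The monotonicity of $t|G_{jj}(x+\mathrm it)|$ is a standard device in proofs of local laws [CMS, BK]. Bounds like Proposition 3 are known, for example [CMS, Lemma 3.4] for subgaussian entries; the contribution of Section 3 is its short proof. The function $\xi$ in Lemma 4 is a smoothed form of Krein's spectral shift function.

## 2. Notation and three standard facts

In Sections 2–4, constants $C$ depend only on $p$ and $M$. Put $\eta=1/n$. For $z=x+\mathrm it$ with $t>0$, let
$$G=(X-z)^{-1},\qquad m=n^{-1}\operatorname{Tr}G .$$
Then $GG^*=G^*G=t^{-1}\operatorname{Im}G$.

The letter $S$ always denotes a set of one or two indices, and $B_S$ is the $S\times S$ block of a matrix $B$. The block $G_S$ is invertible, because its imaginary part is positive definite. We write $\|\cdot\|$ for the operator norm.

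The proof of Theorem 1 uses the following textbook facts.

**(a) Efron–Stein inequality** [BLM, Theorem 3.1]. If $F$ is a square-integrable function of independent variables, then $\operatorname{Var}F\le\sum_e\mathbb E\operatorname{Var}_eF$. Here $\operatorname{Var}_e$ is the variance in the $e$-th variable with the others fixed.

**(b) Quadratic forms** [BS, Lemma B.26]. Let $y$ have independent centred coordinates with $\mathbb E|y_l|^2=1$ and $\mathbb E|y_l|^{2p}\le M$. For every deterministic matrix $B$,
$$\|y^*By-\operatorname{Tr}B\|_{L^p}\le C(\operatorname{Tr}BB^*)^{1/2}.$$

**(c) Interlacing.** Obtain $X'$ from $X$ by adding a Hermitian matrix of rank at most two, or by deleting at most two rows and the corresponding columns. The eigenvalue counting functions of $X$ and $X'$ then differ by at most $2$. Integration by parts gives
$$|\operatorname{Tr}g(X)-\operatorname{Tr}g(X')|\le2\|g'\|_1$$
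for every $C^1$ function $g:\mathbb R\to\mathbb C$ with $g(+\infty)=0$.

## 3. The resolvent is bounded at height $1/n$

**Proposition 3.** *Under the hypotheses of Theorem 1, for all $x\in\mathbb R$ and all $S$,*
$$\mathbb E\|G_S(x+\mathrm i\eta)\|^4\le C(1+|x|)^{-4}.$$

*Proof.* Fix $x$, and regard all quantities as functions of the height $t\ge\eta$. Put
$$u=z+m,\qquad r=\begin{cases}1/7,&|x|\le3,\\ |x|/2,&|x|>3.\end{cases}$$
The value of $r$ is chosen so that
$$|u|=r\quad\Longrightarrow\quad|1+um|\ge\tfrac12 .\tag{2}$$
Indeed, $\operatorname{Im}m\ge0$ gives $|x+m|\le|u|=r$. If $|x|\le3$, then $|um|\le\frac17(3+\frac17)<\frac12$. If $|x|>3$, then $|m|\ge|x|-r=r$, so $|um|\ge r^2>\frac94$.

Call a height $t$ *bad for $S$* if
$$\|G_S^{-1}+uI\|>\tfrac15\max(r,|u|).$$

**Step 1: bad heights are rare.** Let $R$ be the resolvent at $z$ of the minor of $X$ with the rows and columns in $S$ deleted. Let $\tilde m=n^{-1}\operatorname{Tr}R$, and let $A$ be the $S^c\times S$ block of $X$. Schur's complement formula gives
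$$G_S^{-1}+uI=X_S-(A^*RA-\tilde mI)+(m-\tilde m)I.\tag{3}$$
By (c), $|m-\tilde m|\le2\pi/(nt)\le2\pi$. So the quantity $D=1+t+\operatorname{Im}\tilde m$, which depends only on the minor, satisfies
$$1\le D\le1+2\pi+\operatorname{Im}u\le C\max(r,|u|).$$

Condition on the minor. Each entry of $A^*RA-\tilde mI$ has the form $n^{-1}(y^*By-\operatorname{Tr}B)$, where $y$ lists the entries of $\sqrt nA$, and $B$ has one block equal to $R$ and all other blocks zero. Moreover, $\operatorname{Tr}RR^*=n\operatorname{Im}\tilde m/t$. By (b), the conditional $L^p$ norm of (3) is at most
$$C\bigg(\frac1{\sqrt n}+\sqrt{\frac{\operatorname{Im}\tilde m}{nt}}+\frac1{nt}\bigg)\le C\sqrt{\frac D{nt}} .$$
At a bad height, the norm of (3) exceeds $D/C$. Markov's inequality therefore gives
$$\mathbb P(t\text{ is bad for }S)\le C(nt)^{-p/2}.$$
Define
$$Y_S=\int_\eta^\infty4t^3\,\mathbf 1\{t\text{ is bad for }S\}\,dt,\qquad \bar Y=\frac1n\sum_{j=1}^nY_{\{j\}} .$$
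Since $p>8$, integrating the probability bound gives
$$\mathbb EY_S\le C\eta^4,\qquad\mathbb E\bar Y\le C\eta^4.\tag{4}$$

The next two steps are deterministic. We work on the almost sure event that every $Y_S$ is finite.

**Step 2: monotonicity.** Let $\Pi$ be the coordinate projection onto $S$. Since $\partial_tG=\mathrm iG^2$,
$$\|\partial_tG_S\|\le\|\Pi G\|\,\|G\Pi\|=\frac{\|\operatorname{Im}G_S\|}t\le\frac{\|G_S\|}t,
\qquad|\partial_tu|\le1+\frac{\operatorname{Im}m}t\le\frac{|u|}t .$$
Hence $\|\partial_t(I+uG_S)\|\le2\|uG_S\|/t\le2(1+\|I+uG_S\|)/t$. It follows that
$$t\|G_S\|\quad\text{and}\quad t^2\big(1+\|I+uG_S\|\big)\quad\text{are nondecreasing in }t.\tag{5}$$

**Step 3: finding a low height at which $G_S$ is bounded.** Let $\tau$ be the least number in $[\eta,\infty)$ such that $|u(t)|\ge r$ for all $t\ge\tau$. It exists because $u$ is continuous and $|u|\ge t$.

Let $T_S$ be the first height $t\ge\tau$ that is not bad for $S$. It exists because the heights that are not bad form a closed set and $Y_S<\infty$. Every height in $[\tau,T_S)$ is bad, so
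$$T_S^4\le\tau^4+Y_S.\tag{6}$$
At $t=T_S$ we have $|u|\ge r$ and $\|G_S^{-1}+uI\|\le|u|/5$. Therefore
$$\|G_S\|\le\frac5{4|u|}\le\frac5{4r},\qquad\|I+uG_S\|\le\frac14\qquad\text{at }t=T_S.\tag{7}$$

Suppose that $\tau>\eta$. Then $|u(\tau)|=r$ by continuity. Apply (2) at height $\tau$, then (5) and (7), and finally Cauchy–Schwarz and (6):
$$\frac32\tau^2\le\frac1n\sum_j\tau^2\big(1+|1+u(\tau)G_{jj}(\tau)|\big)
\le\frac54\cdot\frac1n\sum_jT_{\{j\}}^2\le\frac54\big(\tau^4+\bar Y\big)^{1/2}.$$
Squaring gives $\tau^4\le\frac{25}{11}\bar Y$. So in all cases $\tau^4\le\eta^4+3\bar Y$.

Now (5), (7) and (6) give
$$\eta^4\|G_S(x+\mathrm i\eta)\|^4\le\Big(\frac5{4r}\Big)^4T_S^4\le\Big(\frac5{4r}\Big)^4\big(\eta^4+3\bar Y+Y_S\big).$$
Take expectations, and use (4) and $r\ge(1+|x|)/28$. ∎

## 4. Proof of Theorem 1

From now on, all resolvents are evaluated at $x+\mathrm i\eta$. Put $J_S=\int_{\mathbb R}\|G_S\|^4\,dx$. Since $m$ is the average of the $G_{jj}$, Proposition 3 gives
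$$\mathbb EJ_S\le C,\qquad\mathbb E|m|^2\le C(1+|x|)^{-2}.\tag{8}$$

Let $P(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel. For $g$ in $L^1$ or $L^2$, the spectral theorem gives
$$(P*g)(X)=\frac1\pi\int g(x)\operatorname{Im}G\,dx.\tag{9}$$
Write $\varphi=f+\psi$ with $f=P*\varphi$. We bound the variances of $\operatorname{Tr}f(X)$ and $\operatorname{Tr}\psi(X)$ separately.

### Changing one entry

The following lemma is deterministic.

**Lemma 4.** *If $\Delta$ is Hermitian and vanishes outside $S\times S$, then*
$$\big|\operatorname{Tr}f(X+\Delta)-\operatorname{Tr}f(X)-\operatorname{Tr}\big(\Delta f'(X)\big)\big|\le10\,\|\Delta\|^2\,\|\varphi'\|_2\,J_S^{1/2}.$$

*Proof.* Let $G^{(s)}$ be the resolvent of $X+s\Delta$, and put
$$\xi(x)=\frac1\pi\int_0^1\operatorname{Im}\operatorname{Tr}(\Delta G^{(s)})\,ds,\qquad
\ell(x)=\frac1\pi\operatorname{Im}\operatorname{Tr}(\Delta G).$$
We have $\frac d{ds}\operatorname{Tr}f(X+s\Delta)=\operatorname{Tr}(\Delta f'(X+s\Delta))$ and $f'=P*\varphi'$. By (9), the quantity to be bounded is $|\int\varphi'(\xi-\ell)\,dx|$.

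The same differentiation formula shows that $\xi(x)=\operatorname{Tr}\theta(X+\Delta)-\operatorname{Tr}\theta(X)$, where $\theta$ is the primitive of $P(\cdot-x)$ that vanishes at $+\infty$. Hence $|\xi|\le2$ by (c).

Put $b=\|\Delta\|\,\|G_S\|$, and note that $|\operatorname{Tr}(\Delta B)|\le2\|\Delta\|\,\|B_S\|$ for every matrix $B$. There are two cases.

- If $b\ge\frac12$, then $|\xi-\ell|\le2+b\le10b^2$.
- If $b<\frac12$, use the resolvent identity $G_S^{(s)}-G_S=-s\,G_S\Delta_SG_S^{(s)}$. It gives first $\|G_S^{(s)}\|\le2\|G_S\|$, and then $\|G_S^{(s)}-G_S\|\le2b\|G_S\|$. So $|\xi-\ell|\le4b^2/\pi$.

In both cases $|\xi-\ell|\le10\|\Delta\|^2\|G_S\|^2$. Cauchy–Schwarz in $x$ finishes the proof. ∎

### The smooth part

Let $F(X)=\operatorname{Tr}f(X)$. Fix $j\le k$ and $S=\{j,k\}$. Replacing $w=w_{jk}$ by an independent copy $w'$ changes $X$ to $X+\Delta$, where
$$\|\Delta\|=\frac{|w'-w|}{\sqrt n},\qquad\big|\operatorname{Tr}(\Delta f'(X))\big|\le2\|\Delta\|\,|f'(X)_{jk}|.$$
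A variance is at most the mean square distance from any constant. So, for every value of $w$,
$$\operatorname{Var}_{jk}F\le\mathbb E_{w'}|F(X+\Delta)-F(X)|^2.\tag{10}$$

Choose $K=K(p,M)$ with $\mathbb P(|w|\le K)\ge\frac12$. On the event $|w|\le K$, we have $\mathbb E_{w'}\|\Delta\|^2\le C/n$ and $\mathbb E_{w'}\|\Delta\|^4\le C/n^2$. Multiply (10) by the indicator of this event and take expectations. The left side of (10) is independent of $w$, so Lemma 4 gives
$$\frac12\,\mathbb E\operatorname{Var}_{jk}F\le\frac Cn\,\mathbb E|f'(X)_{jk}|^2+\frac C{n^2}\,\|\varphi'\|_2^2\,\mathbb EJ_S .$$
Sum over $j\le k$, and use (a) and (8):
$$\operatorname{Var}\operatorname{Tr}f(X)\le\frac Cn\,\mathbb E\operatorname{Tr}f'(X)^2+C\|\varphi'\|_2^2 .$$
By Jensen's inequality, $(f')^2\le P*((\varphi')^2)$. So (9) and (8) give
$$\frac1n\,\mathbb E\operatorname{Tr}f'(X)^2\le\frac1\pi\int\varphi'(x)^2\,\mathbb E\operatorname{Im}m\,dx\le C\|\varphi'\|_2^2 .$$
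Thus $\operatorname{Var}\operatorname{Tr}f(X)\le C\|\varphi'\|_2^2$.

### The remainder

Since $\hat\psi(\omega)=(1-e^{-\eta|\omega|})\hat\varphi(\omega)$, Plancherel's theorem gives $\|\psi\|_2\le\eta\|\varphi'\|_2$ and $\|\psi'\|_2\le\|\varphi'\|_2$. So $g=\psi+\eta\psi'$ satisfies $\|g\|_2\le2\eta\|\varphi'\|_2$.

Integrate the identity $(e^{x/\eta}\psi)'=\eta^{-1}e^{x/\eta}g$, and use $e^{-s}\le(1+s^2)^{-1}$ for $s\ge0$. This gives
$$|\psi(\lambda)|=\bigg|\frac1\eta\int_{-\infty}^\lambda e^{-(\lambda-x)/\eta}g(x)\,dx\bigg|\le\pi\,(P*|g|)(\lambda).$$
By (9) and $n\eta=1$,
$$|\operatorname{Tr}\psi(X)|\le n\int|g|\operatorname{Im}m\,dx\le2\|\varphi'\|_2\Big(\int|m|^2\,dx\Big)^{1/2}.$$
Hence $\mathbb E|\operatorname{Tr}\psi(X)|^2\le C\|\varphi'\|_2^2$ by (8). Together with the bound for $f$, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

As in [Sh] and [SW], the CLT follows by density from the classical theorem for smooth functions. We use the following special case of [BWZ, Theorem 1.1]. For real entries, see also [LP, Theorem 3.6] and [Sh, Theorem 1], where the variance is written in the form (1).

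> **Classical CLT.** Suppose the entries have uniformly bounded sixth moments and satisfy the second and fourth moment conditions of Theorem 2, with $\sigma>0$. For each $\varphi\in C_c^\infty(\mathbb R)$ there are constants $a_n$ such that $\operatorname{Tr}\varphi(X)-a_n$ converges in distribution to $N(0,V[\varphi])$.

Write $Z_n[\varphi]=\operatorname{Tr}\varphi(X)-\mathbb E\operatorname{Tr}\varphi(X)$.

**Smooth functions.** Let $\varphi\in C_c^\infty$ and $\sigma>0$. The sequence $\operatorname{Tr}\varphi(X)-a_n$ is tight, and has bounded variance by Theorem 1. It is therefore bounded in $L^2$, so its mean tends to $0$. Thus $Z_n[\varphi]\Rightarrow N(0,V[\varphi])$.

If $\sigma=0$, add to $X$ an independent diagonal matrix $\Delta$ whose diagonal entries are independent uniform signs times $\delta/\sqrt n$. The linear term in Taylor's formula for $\operatorname{Tr}\varphi(X+\Delta)$ has $L^2$ norm at most $\delta\|\varphi'\|_\infty$. The remainder is at most $\frac12\|\varphi''\|_\infty\operatorname{Tr}\Delta^2=\frac12\delta^2\|\varphi''\|_\infty$. Both bounds are uniform in $n$, so letting $\delta\to0$ gives the same conclusion.

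**Continuity of $V$.** For $\varphi\in C_c^\infty$, weak convergence and Theorem 1 give
$$V[\varphi]\le\liminf_n\operatorname{Var}Z_n[\varphi]\le C\|\varphi'\|_2^2 .$$
The two single integrals in (1) are continuous linear functionals on $H^1$, because $\|\varphi\|_\infty\le C\|\varphi\|_{H^1}$. Hence the double integral $Q[\varphi]$ in (1) is at most a constant times $\|\varphi\|_{H^1}^2$ on $C_c^\infty$. By Fatou's lemma, the same bound holds on all of $H^1$. Since $Q^{1/2}$ is a seminorm, $Q$ is continuous on $H^1$, and so is $V$.

**Conclusion.** Given $\varphi\in H^1$, choose $\varphi_l\in C_c^\infty$ converging to $\varphi$ in $H^1$. By Theorem 1, for all real $s$ and all $n$,
$$\big|\mathbb Ee^{\mathrm isZ_n[\varphi]}-\mathbb Ee^{\mathrm isZ_n[\varphi_l]}\big|\le|s|\,\mathbb E\big|Z_n[\varphi-\varphi_l]\big|\le C|s|\,\|\varphi'-\varphi_l'\|_2 .$$
Let $n\to\infty$ and then $l\to\infty$. This gives $\mathbb Ee^{\mathrm isZ_n[\varphi]}\to e^{-s^2V[\varphi]/2}$, and Lévy's continuity theorem completes the proof. ∎
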